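\documentclass[11pt,pre,preprint]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Exact storage capacity of the material tempotron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The material tempotron is a neuron with binary synapses which classifies spike patterns, discretized in $K$ time bins, by firing or remaining silent. A replica calculation by Baldassi, Braunstein and Zecchina predicts that its capacity reaches the information theoretic bound as $K\to\infty$. Here we determine the entropy and the capacity rigorously at every sufficiently large finite $K$, for Bernoulli inputs and for both $\pm1$ and $0/1$ synapses. The capacity is the zero of an explicit replica symmetric expression, and it lies strictly below the bound. The two kinds of synapses approach the bound at very different rates: with balanced outputs, the missing capacity is asymptotic to $(\ln2)^3(\ln K/K)^2$ in the first case and to $\frac{3\sqrt3}{4}\left(\ln 2/(4\pi K\ln K)\right)^{1/3}$ in the second. The proof is an interpolation argument and requires no numerical input.
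\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A neuron can signal the presence of a temporal pattern without being told when to fire. The tempotron of G\"utig and Sompolinsky \cite{GS} is a minimal model of this ability: its output records only whether the membrane potential crosses a threshold at some point during the stimulus. For continuous weights, Rubin, Monasson and Sompolinsky \cite{RMS} argued by statistical physics methods that this freedom makes the capacity grow slowly with the duration of the stimulus.

Binary synapses cannot hold more than one bit each, and the question becomes how much of that bit can be used. Baldassi, Braunstein and Zecchina \cite{BBZ} addressed it for a time-discretized device with $K$ bins. Using the replica trick, a replica symmetric (RS) Ansatz and a large $K$ approximation, they found that the whole bit is usable, with the same entropy for $\pm1$ and $0/1$ weights. Their computation is not a proof, and it does not give the dependence on $K$.

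The rigorous results known to us concern perceptrons in which each pattern acts through a single projection of the weights. Krauth and M\'ezard \cite{KM} predicted that the binary perceptron reaches its capacity when the RS entropy vanishes. The RS entropy was established at small loads in \cite{Tal11,BNSX}, and sharpness of the transition in \cite{Xu,NS}. At zero margin, Ding and Sun \cite{DS} and Huang \cite{Huang} proved matching bounds on the capacity under numerical hypotheses, for which a computer-assisted verification has recently been given \cite{Shmalo}. Variational formulas and bounds at positive temperature have also appeared \cite{OAI,CCGM}. Symmetric perceptrons are simpler, since their capacity is the annealed one \cite{APZ,PX}. None of these results covers the tempotron, whose constraints are not symmetric and involve $K$ projections at once.

In this paper we compute the entropy and the capacity of the device of \cite{BBZ} exactly, for all $K$ beyond a constant. This proves the prediction of \cite{BBZ} as a limiting case, and it reveals a large difference between the two kinds of synapses.

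\paragraph{The model}

The device has $N$ weights $J_i$, which take values either in $\{-1,+1\}$ or in $\{0,1\}$. It receives $\lfloor\alpha N\rfloor$ patterns $\xi^\mu\in\{0,1\}^{N\times K}$ with desired outputs $s^\mu\in\{0,1\}$. All these variables are independent, with $\Prob(\xi^\mu_{it}=1)=f$ and $\Prob(s^\mu=1)=f'$. A vector $J$ is a solution if, for every $\mu$,
\begin{equation}
\max_{1\le t\le K}\sum_{i=1}^NJ_i\xi^\mu_{it}>\theta\quad\Longleftrightarrow\quad s^\mu=1 .
\end{equation}
We call $\mathcal V$ the number of solutions. The threshold is any deterministic sequence with $\theta=o(N)$ in the $\pm1$ case and $\theta=fN/2+o(N)$ in the $0/1$ case. We let $N\to\infty$ with $K$ and $f,f'\in(0,1)$ fixed. This includes the thresholds and the sparse inputs $f=1-(1-f')^{1/K}$ of \cite{BBZ}.

We write $\cH(x)=-x\ln x-(1-x)\ln(1-x)$ and $H=\cH(f')$. The information theoretic bound on the capacity is $\alpha_0=\ln2/H$.

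\section{Theoretical analysis}

\subsection{Entropy and critical capacity}

The two cases differ through a single parameter, $r_0=0$ for $\pm1$ weights and $r_0=1/2$ for $0/1$ weights. It is the correlation between the depolarizations produced by two unrelated weight vectors. Let $\Phi$ be the standard normal distribution function, and let $z,z_1,\dots,z_K$ be independent standard normal variables. For $q\in[0,1)$ we put $r=r_0+(1-r_0)q$ and
\begin{equation}
\Pi=\prod_{t=1}^K\Phi\left(\frac{\kappa-\sqrt r\,z_t}{\sqrt{1-r}}\right),\qquad
\psi(q,\kappa)=\E\left[(1-f')\ln\Pi+f'\ln(1-\Pi)\right].\label{eq:psi}
\end{equation}
The parameter $\kappa$ is an effective threshold, which the device can tune through its total synaptic weight. We set $p_\kappa=\Phi(\kappa)^K$ and let $\kappa$ range over the interval
\[
I_K=\left\{\kappa:\ (1-f')/2\le p_\kappa\le1-f'/2\right\}.
\]
The RS saddle point equations and entropy are
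\begin{gather}
q_*=\E\tanh^2\big(\sqrt{\hat q}\,z\big),\qquad \hat q=-2\alpha\,\partial_q\psi(q_*,\kappa),\label{eq:saddle}\\
S(\alpha,\kappa)=\E\ln2\cosh\big(\sqrt{\hat q}\,z\big)-\frac{\hat q}{2}(1-q_*)+\alpha\psi(q_*,\kappa),\qquad
S(\alpha)=\max_{\kappa\in I_K}S(\alpha,\kappa).\label{eq:S}
\end{gather}

\begin{theorem}\label{thm:main}
For every $f'\in(0,1)$ there is a $K_0$ such that the following holds for all $K\ge K_0$, all $f\in(0,1)$ and both kinds of synapses.
\begin{enumerate}
\item[(i)] For $0\le\alpha\le2\alpha_0$ and $\kappa\in I_K$, eqs.~\eqref{eq:saddle} have exactly one solution with $q_*\in[0,10^{-4}]$. The resulting $S(\alpha)$ is continuous and strictly decreasing, and it has a unique zero $\alpha_c\in(0,\alpha_0)$.
\item[(ii)] If $0<\alpha<\alpha_c$, then $N^{-1}\ln\mathcal V\to S(\alpha)$ in probability.
\item[(iii)] If $\alpha>\alpha_c$, then $\Prob(\mathcal V=0)\to1$.
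\end{enumerate}
\end{theorem}

In particular the capacity depends neither on the input frequency nor on the subleading part of the threshold.

\subsection{Approach to the information theoretic bound}

\begin{theorem}\label{thm:asym}
Let $\lambda=-\ln(1-f')$ and
\begin{equation}
\delta_K(\alpha)=\begin{cases}
\displaystyle\alpha^2\lambda^4\left(\frac{1-f'}{f'}\right)^2\left(\frac{\ln K}{K}\right)^2&\text{for $\pm1$ weights},\\[3mm]
\displaystyle\frac{3\sqrt3}{4}\,\alpha\lambda^{4/3}\,\frac{1-f'}{f'}\,(4\pi K\ln K)^{-1/3}&\text{for $0/1$ weights}.
\end{cases}
\end{equation}
As $K\to\infty$, $\ln2-\alpha H-S(\alpha)\sim\delta_K(\alpha)$ uniformly on compact subsets of $(0,2\alpha_0]$, and $\alpha_0-\alpha_c\sim\delta_K(\alpha_0)/H$.
\end{theorem}

For $f'=1/2$ this reads
\begin{equation}
1-\alpha_c^{\pm}\sim(\ln2)^3\left(\frac{\ln K}{K}\right)^2,\qquad
1-\alpha_c^{01}\sim\frac{3\sqrt3}{4}\left(\frac{\ln2}{4\pi K\ln K}\right)^{1/3}.
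\end{equation}
The two losses have different origins. With $\pm1$ weights, the solutions acquire a small common bias, which gives an overlap $q_*$ of order $\ln K/K$ and a cost of order $q_*^2$. With $0/1$ weights, a bin which happens to contain many input spikes excites almost every weight vector. The output is then partly decided by the pattern alone, and this effect dominates.

\subsection{Interpolation method}

We start from independent synapses in a Gaussian field, and we add the patterns at a constant rate while the field is switched off. If the overlap stays close to $q_*$, the free entropy is linear along this path and ends at the value \eqref{eq:S}. The overlap is controlled by following a system of two coupled replicas along the same path. This scheme is due to Guerra and Toninelli \cite{GT} for the Sherrington--Kirkpatrick model. The Poisson parametrization comes from diluted models \cite{FL}, and is used for perceptrons in \cite{CCGM,GL}.

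Three further steps are needed here.

First, the convexity used in \cite{GT} is not available. We replace it with noise sensitivity: at large $K$, the outputs of two weight vectors are nearly independent unless the vectors almost coincide. We show that the error made in adding a pattern is then a small multiple of the overlap fluctuations, for an arbitrary measure on the weights. The estimate conditions on the barycenter of the measure, an idea related to the conditioning of \cite{DS,BNSX}.

Second, close to $\alpha_c$ there is little entropy left, and nearby pairs of solutions could dominate. Two vectors at relative distance $d$ are separated by a pattern with probability of order at least $\sqrt d$, which beats the entropy $\cH(d)$. This is the known mechanism behind the isolation of perceptron solutions \cite{KM,APZ,PX,GL}. We build it into the interpolation through a third system.

Third, the coupled systems may condense on a few configurations, and then their overlaps are no longer controlled. We show that this can matter only during a final portion of the path, which is too short to spoil the bounds.

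The complete proofs are in sections \ref{sec:gauss}--\ref{sec:asym}.

\section{Conclusions}

We have shown that the zero entropy condition gives the exact capacity of the material tempotron when the number of time bins is large enough. One bit per synapse is reached in the limit, quickly with signed synapses and very slowly with purely excitatory ones.

The constant $K_0$ is not explicit, and we have made no attempt to keep it small. We expect Theorem~\ref{thm:main} to hold for all $K$, with the appropriate saddle point, but our argument does not show this. The results also concern only the existence and the number of solutions. The load which efficient learning protocols can reach, and the capacity of the continuous-time device, remain open.

\section{Appendix: Gaussian estimates\label{sec:gauss}}

\subsection{Conventions and standard inequalities}

The constants $C,c>0$ depend only on $f'$. The symbol $\eps$ denotes a quantity which depends only on $f'$ and $K$ and vanishes as $K\to\infty$. The constants $L,\gamma>0$ may depend on the fixed parameters $K,f,f',\alpha,\kappa$. All of these may change from line to line, and $K$ is always taken large enough. Except in section~\ref{sec:asym}, $o(1)$ refers to $N\to\infty$. Norms of tensors are Hilbert--Schmidt norms, $Z$ is a standard Gaussian vector, and
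\[
w_0=10^{-4},\qquad\rho=1/200 .
\]

We use the following results. In the first three, $X,X'$ are standard Gaussian vectors in any dimension with cross-covariance $r$ times the identity, and $B$ is a set of Gaussian measure $b>0$.
\begin{description}
\item[Hypercontractivity \cite{Nelson}] $\Prob(X\in B,X'\in B)\le b^{2/(1+|r|)}$.
\item[Reverse hypercontractivity \cite{Bor82}] Let $\Lambda(y)=\Prob(y+\sqrt{1-w}\,Z\in B)$, with $y$ centered Gaussian of variance $w$ per coordinate. Then $\|1/\Lambda\|_m\le b^{-1/(1-w(1+m))}$ for $m>0$ and $w(1+m)<1$.
\item[Noise stability \cite{Bor85}] For $r\in[0,1]$ and fixed $b$, half-spaces minimize $\Prob(X\in B,X'\notin B)$. Hence this probability is at least $\int_r^1e^{-x^2/(1+s)}(2\pi\sqrt{1-s^2})^{-1}ds$, where $\Phi(x)=b$.
\item[Meyer's inequality {\cite[Sec.~1.5]{Nualart}}] For a smooth function $\phi$ and a smooth matrix field $\mathsf M$ on a standard Gaussian space, $|\E\,\mathrm{tr}(\mathsf M\nabla^2\phi)|\le C\|\phi\|_{10/9}\sum_{j=0}^2\|\nabla^j\mathsf M\|_{10}$, with $C$ independent of the dimension. This is the dual form of the bound on the double divergence.
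\item[Sudakov minoration for signs \cite{Tal14}] If $n$ vectors have mutual Euclidean distances at least $a$ and entries bounded by $b$ in absolute value, their largest scalar product with a vector of random signs has mean at least $c\min\{a\sqrt{\ln n},a^2/b\}$.
\item[Convex concentration \cite{BLM}] A convex $1$-Lipschitz function of independent variables, each confined to an interval of length $b$, deviates from its mean by more than $x$ with probability at most $Ce^{-cx^2/b^2}$.
\end{description}

\subsection{Smoothed constraints}

Fix $\kappa\in I_K$, so that $p_\kappa,1-p_\kappa\ge c$ and $\kappa^2\sim2\ln K$. Let $\cC(r)$ be the covariance of the indicators of $\{\max_tX_t\le\kappa\}$ and $\{\max_tX'_t\le\kappa\}$ in dimension $K$. Since $x^K-y^K\le K(x-y)$ for $0\le y\le x\le1$, we have, for $r\in[0,1)$,
\begin{equation}
\cC(r)\le K\,\Prob(X_1>\kappa,X_1'>\kappa)\le Ke^{-\kappa^2/(1+r)}\le K^{-\frac{1-r}{1+r}+\eps}.\label{eq:C}
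\end{equation}

An \emph{environment} $\omega$ consists of a desired output $s$ and an independent standard Gaussian vector $\zeta\in\mathbb R^K$. It defines the set
\[
A=\Big\{x\in\mathbb R^K:\ \one\big\{\max_t(\sqrt{r_0}\,\zeta_t+\sqrt{1-r_0}\,x_t)>\kappa\big\}=s\Big\},
\]
whose Gaussian measure we call $P_\omega$. For $w\in[0,w_0]$, let $y\in\mathbb R^K$ be centered Gaussian with variance $w$ per coordinate, independent of $\omega$, and let
\[
\Lambda=\Lambda(y)=\Prob_Z\big(y+\sqrt{1-w}\,Z\in A\big).
\]
Then $\E\ln\Lambda=\psi(w)$, where we omit $\kappa$ from the notation. For $w=0$ we have $\Lambda=P_\omega$.

Let $\phi_j$ be the component of degree $j$ in the Hermite expansion of $Z\mapsto\one_A(y+\sqrt{1-w}\,Z)$, and put
\[
\Gamma=\sum_{j\ge1}\rho^j\|\phi_j\|_2^2,\qquad T=\Gamma/\Lambda^2 .
\]
The identity $\|\nabla^j\Lambda\|^2=j!\,(1-w)^{-j}\|\phi_j\|_2^2$ gives
\begin{equation}
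\|\nabla^j\Lambda\|\le C\Lambda\sqrt T,\qquad1\le j\le4.\label{eq:deriv}
\end{equation}

\begin{lemma}\label{lem:basic}
Uniformly in $\kappa\in I_K$ and $w\in[0,w_0]$, we have $\E\Lambda^{-1/2}\le C$ and $\E T^m\le\eps$ for $1\le m\le40$. Moreover
\begin{gather*}
|\psi|\le C,\qquad-\eps\le\psi'<0,\qquad|\psi''|\le\eps,\\
|\psi(0)-(1-f')\ln p_\kappa-f'\ln(1-p_\kappa)|\le\eps .
\end{gather*}
\end{lemma}

\begin{proof}
Given $s$, $\Lambda$ is the smoothed indicator of a set of measure $p_\kappa$ or $1-p_\kappa$, evaluated at a Gaussian point of variance $r=r_0+(1-r_0)w\le0.51$. Reverse hypercontractivity with $m=1/2$ gives $\E\Lambda^{-1/2}\le C$, and hence $|\psi|\le C$.

The sum $\Lambda^2+\Gamma$ is the probability that two $\rho$-correlated copies of $Z$ both lead into $A$. This has two consequences:
\begin{equation}
T\le\Lambda^{-2\rho},\qquad\E\Gamma\le\cC\big(r+\rho(1-r)\big).\label{eq:T}
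\end{equation}
The first follows from hypercontractivity, and the second from Jensen's inequality for $\E[\Lambda^2|s]$. Thus $\E T^{50}\le C$, while $T\to0$ in probability as $K\to\infty$ by eq.~\eqref{eq:C}. This proves the bound on the moments of $T$.

As a function of $(w,y)$, $\Lambda$ solves $\partial_w\Lambda+\frac12\sum_t\partial_t^2\Lambda=0$. Therefore
\begin{equation}
\psi'=-\tfrac12\E\|\nabla\ln\Lambda\|^2,\qquad
\psi''=-\tfrac12\E\|\nabla^2\ln\Lambda\|^2+\E\big[\nabla\ln\Lambda\cdot(\nabla^2\ln\Lambda)\nabla\ln\Lambda\big].\label{eq:psider}
\end{equation}
By eq.~\eqref{eq:deriv}, both are at most $C\,\E(T+T^2)$ in absolute value. Finally, given $s$, $P_\omega$ has mean $p_\kappa$ or $1-p_\kappa$ and variance $\cC(r_0)\le\eps$. The last claim follows since $\ln P_\omega$ is uniformly integrable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
The function $\hat q\mapsto\E\tanh^2(\sqrt{\hat q}z)$ is $1$-Lipschitz, because $|(\tanh^2)''|\le2$. By Lemma~\ref{lem:basic}, eqs.~\eqref{eq:saddle} define a contraction of $[0,w_0]$ into $[0,w_0/2]$. The fixed point is continuous in $(\alpha,\kappa)$, and for $\alpha>0$ it satisfies $q_*>0$ and $\hat q\le\alpha\eps$. The expression in eq.~\eqref{eq:S} is stationary in $q_*$ and $\hat q$, so
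\begin{equation}
S(0,\kappa)=\ln2,\qquad\partial_\alpha S(\alpha,\kappa)=\psi(q_*)<-H\quad(\alpha>0).\label{eq:dS}
\end{equation}
The inequality holds because the bracket in eq.~\eqref{eq:psi} is less than $-H$ unless $\Pi=1-f'$. The claims follow.
\end{proof}

\subsection{Dependence on the covariances}

Fix $\omega$ and $w\le w_0$. Let $(x_t,x'_t,y_t)$, $t\le K$, be independent centered Gaussian triples with variances $1,1,w$, and with $\E x_tx'_t=q$, $\E x_ty_t=b$, $\E x'_ty_t=b'$. We define
\[
k_1(b)=\E\frac{\one_A(x)}{\Lambda(y)},\qquad k_2(q,b,b')=\E\frac{\one_A(x)\one_A(x')}{\Lambda(y)^2}.
\]
When $b=b'=w$, the vectors $x-y$ and $x'-y$ are independent of $y$. Hence $k_1(w)=k_2(w,w,w)=1$.

Let $\phi$ be the numerator in $k_n$, $n=1,2$, and suppose $|q|\le\rho/2$. The two hypercontractive inequalities give
\begin{equation}
\|\phi\|_{10/9}\,\|\Lambda^{-n}\|_{20}\le P_\omega^{-1/4}.\label{eq:holder}
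\end{equation}
Indeed the exponent of $P_\omega$ is at least $0.9-(1-21w_0)^{-1}$ for $n=1$, and at least $1.8/(1+\rho/2)-2/(1-41w_0)$ for $n=2$. Both exceed $-1/4$.

\begin{lemma}\label{lem:cov}
There is a $B_\omega\ge0$ with $\E B_\omega\le\eps$ such that the following holds. For fixed $|q|\le\rho/2$ and any average $\av{\cdot}$ over admissible covariances with $\av b=\av{b'}=w$,
\begin{align}
|\av{k_1(b)}-1|&\le B_\omega\av{(b-w)^2},\label{eq:k1}\\
|\av{k_2(q,b,b')}-k_2(q,w,w)|&\le B_\omega\av{(b-w)^2+(b'-w)^2}.\label{eq:k2}
\end{align}
Furthermore
\begin{equation}
\E_\omega k_2(q,w,w)\le1-2\psi'(w)(q-w)+\eps(q-w)^2.\label{eq:k3}
\end{equation}
\end{lemma}

\begin{proof}
Regard $\phi$ as a function of a standard Gaussian vector in $\mathbb R^{nK}$. This vector is $x$ for $n=1$, and consists of $(x\pm x')/\sqrt{2\pm2q}$ for $n=2$. Its covariances with $y$ are described by a vector of $\mathbb R^n$, which ranges over a ball and is linear in $(b,b')$ with bounded coefficients.

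First replace $\phi$ by a smooth function with bounded derivatives. By Gaussian integration by parts, the second derivative of $k_n$ along a unit direction $e\in\mathbb R^n$ is
\[
\sum_{t,t'}\E\big[\partial_{e,t}\partial_{e,t'}\phi\ \partial_t\partial_{t'}\Lambda^{-n}(y)\big],
\]
where $\partial_{e,t}$ is the derivative along $e$ in bin $t$. We can write $y$ as a linear image, of operator norm at most one, of the standard Gaussian vector enlarged by $K$ independent coordinates. Meyer's inequality then bounds the second derivative by $C\|\phi\|_{10/9}\sum_{j=2}^4\|\nabla^j\Lambda^{-n}\|_{10}$. Taylor's formula, in which the linear term averages to zero, gives inequalities of the form \eqref{eq:k1} and \eqref{eq:k2}. They extend to the indicator $\phi$ by approximation in $L^{10/9}$.

By eq.~\eqref{eq:deriv}, $\|\nabla^j\Lambda^{-n}\|\le C\Lambda^{-n}(\sqrt T+T^2)$ for $2\le j\le4$. In view of eq.~\eqref{eq:holder} we may take
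\[
B_\omega=CP_\omega^{-1/4}\|\sqrt T+T^2\|_{20},
\]
where the norm is over $y$. The Cauchy--Schwarz inequality and Lemma~\ref{lem:basic} give $\E B_\omega\le\eps$.

For eq.~\eqref{eq:k3}, put $\varrho=(q-w)/(1-w)$, so that $|\varrho|\le\rho$. Then
\[
k_2(q,w,w)=1+\E_y\sum_{j\ge1}\varrho^j\|\phi_j\|_2^2/\Lambda^2 .
\]
The term $j=1$ is $(q-w)\E_y\|\nabla\ln\Lambda\|^2$, and the others sum to at most $(\varrho/\rho)^2\E_yT$. We conclude by eq.~\eqref{eq:psider} and Lemma~\ref{lem:basic}.
\end{proof}

\section{Appendix: adding one pattern}

\subsection{Slices and Gaussian replacement}

Put $\sigma=J$ for $\pm1$ weights and $\sigma=2J-1$ for $0/1$ weights. The \emph{slice} $u$ is the set of $\sigma\in\{-1,1\}^N$ with $\sum_i\sigma_i=u$. With $g_{it}=(\xi_{it}-f)/\sqrt{f(1-f)}$, the device fires if and only if $\max_t\Delta_t(\sigma)>\kappa_u$, where
\begin{equation}
\Delta_t(\sigma)=\frac1{\sqrt N}\sum_ig_{it}\big(\sqrt{r_0}+\sqrt{1-r_0}\,\sigma_i\big),\qquad
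\kappa_u=\frac{\theta-f\sum_iJ_i}{\sqrt{(1-r_0)Nf(1-f)}}.
\end{equation}
By the assumption on $\theta$, every real $\kappa$ is the limit of $\kappa_{u_N}$ for some sequence $u_N$. Conversely, if $\kappa_{u_N}$ is bounded then $u_N=o(N)$. Until section~\ref{sec:end} we fix $\alpha\in(0,2\alpha_0]$ and work on a sequence of slices with $\kappa_{u_N}\to\kappa\in I_K$. We write $\psi_*=\psi(q_*)$ and $\psi'_*=\psi'(q_*)$.

It is convenient to give errors a small positive weight. Let $\beta=(\ln N)^2$, and for a new pattern let $W(\sigma)=1$ if $\sigma$ classifies it correctly and $W(\sigma)=e^{-\beta}$ otherwise. For a probability measure $\nu$ on configurations ($n=1$) or on pairs of configurations ($n=2$), with average $\av\cdot$, we define
\[
\Psi_1=\E\ln\av{W(\sigma)},\qquad\Psi_2=\E\ln\av{W(\sigma)W(\sigma')}.
\]
Let $Y$ be the $\nu$-probability that all $n$ configurations classify the pattern correctly. Let $Q$ be the overlap $\sigma^1\cdot\sigma^2/N$ of two independent samples from the first marginal of $\nu$. We put
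\[
m=\av\sigma/\sqrt N,\qquad w=\av Q=|m|^2,\qquad v=\av{(Q-q_*)^2}.
\]

In the \emph{Gaussian model}, the $g_{it}$ are standard normal, $x_t(\sigma)=\sum_ig_{it}\sigma_i/\sqrt N$, and $\sigma$ is correct if $x(\sigma)\in A$ for an independent environment $\omega$. For any continuous function $\varphi$ on $[0,1]$, the values of $\E\varphi(Y)$ in the two models differ by $o(1)$, uniformly in $\nu$.

To see this, it suffices to consider powers of $Y$. Their expectations are averages of probabilities involving a fixed number of configurations. The covariance of $\Delta_t(\sigma)$ and $\Delta_t(\sigma')$ is $r_0+(1-r_0)\sigma\cdot\sigma'/N+o(1)$, and the summands are $O(N^{-1/2})$. The multivariate central limit theorem therefore applies along any sequence of configurations whose overlaps converge, and the boundaries of the events have Gaussian measure zero. Uniformity follows from the compactness of the set of overlap matrices.

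In the Gaussian model we always take $y_t=\sum_ig_{it}m_i$. It has variance $w$, and its covariance with $x_t(\sigma)$ is $b(\sigma)=\sigma\cdot m/\sqrt N$. Since $b(\sigma^1)$ is the conditional mean of $Q$ given $\sigma^1$,
\begin{equation}
\av b=w,\qquad\av{(b-w)^2}\le\av{(Q-w)^2}\le v,\qquad(w-q_*)^2\le v.\label{eq:b}
\end{equation}

\subsection{Upper bounds}

\begin{lemma}\label{lem:upper}
Let $d_0\in(0,1/4]$ depend only on $f'$. The following bounds hold uniformly in $\nu$.
\begin{enumerate}
\item[(a)] $\Psi_1\le\psi_*+\psi'_*(w-q_*)+\eps v+o(1)$.
\item[(b)] If $\nu$ is symmetric and supported on pairs with a given overlap $q\le1-2d_0$, then
\[
\Psi_2\le2\psi_*+4\psi'_*(w-q_*)-2\psi'_*(q-q_*)+\eps\big[v+(q-q_*)^2\big]+o(1).
\]
\item[(c)] If $\nu$ is supported on pairs at Hamming distance $dN$, with $d\le1/4$, then
\[
\Psi_2\le\Psi_1-c_1\sqrt d+o(1).
\]
Here $\Psi_1$ refers to the first marginal, and $c_1>0$ depends only on $f'$.
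\end{enumerate}
\end{lemma}

\begin{proof}
For fixed $\eta>0$ and large $N$ we have $\Psi_n\le\E\ln(Y+\eta)$. For (a) and (b) it is thus enough to bound this quantity in the Gaussian model, up to an error which vanishes with $\eta$.

Suppose first that $w\le w_0$ and, in case (b), that $|q|\le\rho/2$. The inequality $\ln x\le x-1$ gives
\[
\E\ln(Y+\eta)\le\E\ln(\Lambda^n+\eta)+\E\frac{Y+\eta}{\Lambda^n+\eta}-1\le n\psi(w)+\E_\omega\av{k_n}-1+C\eta^{1/4},
\]
where we used $\E\Lambda^{-1/2}\le C$. In case (b) both marginals have barycenter $m$, by symmetry. Lemma~\ref{lem:cov} and eq.~\eqref{eq:b} bound the right hand side, apart from $C\eta^{1/4}$, by
\[
\psi(w)+\eps v\qquad\text{and}\qquad2\psi(w)-2\psi'(w)(q-w)+\eps\big[v+(q-w)^2\big]
\]
in the two cases. Expanding around $q_*$, with $|\psi''|\le\eps$, gives (a) and (b).

In the remaining cases, $v$ (respectively $v+(q-q_*)^2$) is at least $w_0^2/4$. Since $|\psi'|\le\eps$, it suffices to prove the bound $n\psi(0)+\eps$. Jensen's inequality at fixed $\omega$ gives
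\[
\E\ln(Y+\eta)\le\E\ln(P_\omega^n+c_\omega)+C\eta^{1/4}.
\]
Here $c_\omega=0$ for $n=1$. For $n=2$, $c_\omega\ge0$ is the covariance of $\one_A(x)$ and $\one_A(x')$ at correlation $1-2d_0$. We used that this covariance increases with the correlation, by Slepian's inequality, as $A$ or its complement is an orthant. Now $\E c_\omega\le\cC(1-d_0)\le\eps$, so $\ln(1+c_\omega/P_\omega^2)$ tends to zero in probability as $K\to\infty$. It is at most $\ln(1/P_\omega)$, which is uniformly integrable, so its mean is at most $\eps$.

For (c), let $Y'$ be the $\nu$-probability that $\sigma$ is correct and $\sigma'$ is not. Since $\av{W(\sigma)}\le1$,
\[
\ln\av{W(\sigma)W(\sigma')}\le\ln\av{W(\sigma)}-(1-e^{-\beta})Y'.
\]
Up to $o(1)$, $\E Y'$ is the probability that exactly the first of two Gaussian vectors with correlation $1-2d(1-r_0)$ lies in a set of measure $p_\kappa$ or $1-p_\kappa$. By noise stability this is at least $c_1\sqrt d$.
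\end{proof}

\subsection{Lower bounds}

We call a measure on configurations \emph{spread} if $\av{\one\{|Q|>\rho/2\}}\le e^{-\sqrt N}$. The next estimate is of the kind introduced for the perceptron in \cite{Tal99} and extended in \cite{NS}.

\begin{lemma}\label{lem:tail}
If $\nu$ is spread and $N$ is large, then in the original model $\Prob(Y<e^{-\ell})\le Le^{-\gamma\ell}$ for $0\le\ell\le\beta$.
\end{lemma}

\begin{proof}
Consider first a single bin $t$ and one of the two conditions $\Delta_t>\kappa_u$ and $\Delta_t\le\kappa_u$. Assume only that $\av{\one\{Q>1/2\}}\le e^{2\beta-\sqrt N}$. We may suppose $\ell\ge2$.

Draw $n=\lfloor e^\ell/2\rfloor$ independent samples from $\nu$. Except with probability $n^2e^{2\beta-\sqrt N}$, all their mutual overlaps are at most $1/2$. The coefficient vectors of the corresponding $\Delta_t$ then have mutual distances at least $1/\sqrt2$ and entries at most $2/\sqrt N$ in absolute value.

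A centered two-valued variable dominates, in the convex order, a random sign multiplied by the smaller of its two absolute values. Sudakov minoration thus shows that the maxima of $\Delta_t$ and of $-\Delta_t$ over the samples both have mean at least $\gamma\sqrt{\ln n}$. By convex concentration, the probability that no sample satisfies the condition is at most $Ln^{-\gamma}$.

On the other hand, if the condition has $\nu$-mass below $e^{-\ell}$, all the samples miss it with probability at least $1/2$. The mass is therefore below $e^{-\ell}$ with probability at most $Le^{-\gamma\ell}$.

If $s=1$, we apply this to the first bin. If $s=0$, we apply it to the $K$ independent bins in turn, with $\ell/K$ in place of $\ell$, each time conditioning $\nu$ on the previous bins being silent. As long as no step has failed, the conditioned measure has density at most $e^\beta$ with respect to $\nu$, so it satisfies our assumption.
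\end{proof}

\begin{lemma}\label{lem:lower}
There are $L,\gamma$ such that, for each fixed $\eta\in(0,1/2)$ and uniformly over spread measures,
\[
\Psi_1\ge\psi_*+\psi'_*(w-q_*)-Lv\ln(1/\eta)-L\eta^\gamma-o(1).
\]
\end{lemma}

\begin{proof}
We have $\av W\ge\max(Y,e^{-\beta})$. Integrating Lemma~\ref{lem:tail} over $\ln(1/\eta)\le\ell\le\beta$ gives $\Psi_1\ge\E\ln\max(Y,\eta)-L\eta^\gamma$. We may now pass to the Gaussian model. If $v\ge q_*^2/4$, the claim follows from $\max(Y,\eta)\ge\eta$ by taking $L$ large. We can thus assume $q_*/2\le w\le2q_*\le w_0$.

Put $X=Y/\Lambda$. Given $\omega$, we have $\E X=\av{k_1(b)}$ and $\E X^2=\av{k_2(Q,b(\sigma^1),b(\sigma^2))}$, where the last average is over two independent samples.

At the point $(w,w,w)$, the covariance matrix of $(x_t,x'_t,y_t)$ has determinant $w(1-w)^2$, which is bounded away from zero. In a fixed neighborhood of this point we may differentiate the Gaussian density. H\"older's inequality and eq.~\eqref{eq:holder} then bound the first two derivatives of $k_2$ by $LP_\omega^{-1/4}$. Outside the neighborhood, eq.~\eqref{eq:holder} gives $k_2\le P_\omega^{-1/4}$ as long as $|Q|\le\rho/2$. In all cases $k_2\le\E_y\Lambda^{-2}\le P_\omega^{-3}$.

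The linear term in the expansion of $k_2$ around $(w,w,w)$ averages to zero. Using eqs.~\eqref{eq:k1} and \eqref{eq:b} and the fact that $\nu$ is spread, we obtain, given $\omega$,
\begin{equation}
|\E X-1|+\E(X-1)^2\le L\big(P_\omega^{-1/4}+B_\omega\big)v+LP_\omega^{-3}e^{-\sqrt N}.\label{eq:X}
\end{equation}
Distinguishing $X\ge1/2$ from $X<1/2$, and using $\Lambda\le1$, one checks that
\[
\ln\max(Y,\eta)\ge\ln\Lambda+(X-1)-\big(1+4\ln(1/\eta)\big)(X-1)^2 .
\]
We use this and eq.~\eqref{eq:X} when $P_\omega\ge\eta$. The other environments have probability at most $C\sqrt\eta$, and for them we use $\ln\max(Y,\eta)\ge\ln\Lambda+\ln\eta$. Altogether,
\[
\E\ln\max(Y,\eta)\ge\psi(w)-Lv\ln(1/\eta)-L\eta^{1/4}-o(1).
\]
Expanding $\psi(w)$ around $q_*$ completes the proof.
\end{proof}

\section{Appendix: interpolation}

\subsection{The three systems}

Assume that $S_*=S(\alpha,\kappa)>0$. At time $\tau\in[0,1]$ we take a Poisson number of patterns with mean $\tau\alpha N$, and independent centered Gaussian fields $h_i$ of variance $(1-\tau)\hat q$. Let $\mathcal W(\sigma)$ be the product of the weights $W(\sigma)$ over the patterns. With all configurations in the slice, we define
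\begin{gather*}
\mathcal Z=\sum_\sigma\mathcal W(\sigma)e^{h\cdot\sigma},\qquad
\mathcal Z_q=\sum_{\sigma\cdot\sigma'=Nq}\mathcal W(\sigma)\mathcal W(\sigma')e^{h\cdot(\sigma+\sigma')},\\
\widetilde{\mathcal Z}_d=\sum_{\sigma\cdot\sigma'=N(1-2d)}\mathcal W(\sigma)\mathcal W(\sigma')e^{h\cdot\sigma}.
\end{gather*}
Only values of $q$ and $d$ which occur in the slice are considered. Let $F(\tau)$, $F_q(\tau)$ and $D_d(\tau)$ be $N^{-1}$ times the expected logarithms of these three sums. The Gibbs measure is the one associated with $\mathcal Z$.

Adding or changing a pattern moves each logarithm by at most $2\beta$, and each logarithm is $2\sqrt N$-Lipschitz in $h$. We apply the bounded differences inequality together with Poisson and Gaussian concentration. For large $N$ and each $\tau$, all the logarithms are then within $N^{3/4}$ of their means, except with probability $e^{-N^{1/4}}$. We call this the \emph{good event}.

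\begin{proposition}\label{prop:interp}
$F(1)\to S_*$. Moreover, for large $N$, the Gibbs measure at $\tau=1$ is spread on the good event.
\end{proposition}

We compare the three systems with the linear function
\[
R(\tau)=\E\ln2\cosh\big(\sqrt{\hat q}z\big)+\tau\Big[\alpha\psi_*-\frac{\hat q}2(1-q_*)\Big].
\]
It satisfies $R(0)\ge\ln2$, $R(1)=S_*$ and $\alpha H\le-\dot R\le C\alpha$. Hence there is an $\alpha_1>0$, depending only on $f'$, such that $R(\tau)\ge\frac12\ln2$ whenever $\alpha\tau\le\alpha_1$. We now fix $d_0\le1/4$, depending only on $f'$, so that
\begin{equation}
\cH(d)\le\tfrac18\ln2\quad\text{and}\quad2\cH(d)\le\alpha_1c_1\sqrt d\qquad\text{for all }d\le d_0.\label{eq:d0}
\end{equation}

\paragraph{Initial values}

At $\tau=0$, consider the product measure with fields $h$ on the whole cube. With probability tending to one, at least half of its weight lies on $|\sum_i\sigma_i|\le N^{2/3}$. Each such configuration can be moved into the slice by $o(N)$ flips. This map is $e^{o(N)}$-to-one and changes $h\cdot\sigma$ by $o(N)$, since $|h|=O(\sqrt N)$. By concentration, $F(0)=R(0)+o(1)$.

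Under the product measure, the overlap of two samples is an average of independent signs, with mean $N^{-1}\sum_i\tanh^2h_i\to q_*$. Hoeffding's inequality and the bound $\binom N{dN}\le e^{N\cH(d)}$ give
\begin{equation}
F_q(0)\le2R(0)-\tfrac12(q-q_*)^2+o(1),\qquad D_d(0)\le R(0)+\cH(d)+o(1).\label{eq:init}
\end{equation}

\paragraph{Derivatives}

In each system, the Poisson variable contributes $\alpha\E\Psi_n$ to the time derivative, where $\Psi_n$ is evaluated on the measure of that system. By Gaussian integration by parts, the field contributes $-\frac{\hat q}2\E(1-w)$ to $\dot F$ and to $\dot D_d$, and $-\frac{\hat q}2\E(2+2q-4w)$ to $\dot F_q$. Since $\hat q=-2\alpha\psi'_*$, the linear terms of Lemma~\ref{lem:upper} cancel, and we are left with
\begin{align}
\dot F&\le\dot R+\alpha\eps\,\E v+o(1),\label{eq:dF}\\
\dot F_q&\le2\dot R+\alpha\eps\big[\E v+(q-q_*)^2\big]+o(1),&&q\le1-2d_0,\label{eq:dFq}\\
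\dot D_d&\le\dot R+\alpha\eps\,\E v-\alpha c_1\sqrt d+o(1),&&d\le d_0.\label{eq:dD}
\end{align}
In each line, $v$ refers to the first marginal of the system concerned. All errors are uniform in $\tau$, $q$ and $d$.

\subsection{Proof of Proposition~\ref{prop:interp}}

We collect the quantities to be controlled in
\[
G(\tau)=\max\Big\{|F-R|,\ \max_{q\le1-2d_0}\big[F_q-2R+\tfrac14(q-q_*)^2\big],\ \max_{d\le d_0}\big[D_d-\tfrac32R\big]\Big\}.
\]
This function is continuous and nonnegative, and $G(0)=o(1)$ by the initial values. Let $\tau_N$ be the first time at which $G$ reaches $\min\{S_*,\rho^2\}/1000$, with $\tau_N=1$ if this never happens. We work at times $\tau\le\tau_N$.

\paragraph{Overlaps}

For $q=1-2d$ with $d\le d_0$, we apply Jensen's inequality in $h$, once in each direction. It gives
\[
F_q\le\frac1N\E\ln\sum_{\sigma\cdot\sigma'=Nq}\mathcal W(\sigma)\mathcal W(\sigma')+2(1-\tau)\hat q\le D_d+2(1-\tau)\hat q .
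\]
The last term is at most $R/4$, because $R\ge(1-\tau)\alpha H$ and $\hat q\le\alpha\eps$. On the good event we therefore have, for every overlap $q$,
\begin{equation}
\mathcal Z_q/\mathcal Z^2\le\exp\Big(-N\Big[\tfrac14\min\{(q-q_*)^2,R\}-3G-o(1)\Big]\Big).\label{eq:overlap}
\end{equation}
By the definition of $\tau_N$, this shows that the Gibbs measure is spread on the good event.

Next, let $\nu$ be a random measure whose density with respect to the Gibbs measure is at most $e^{NU}$ on the good event, where $U\ge0$ is deterministic. The probability that two samples of $\nu$ have overlap $q$ is at most $e^{2NU}$ times the bound \eqref{eq:overlap}. If $R\ge16U+24G$, then $R/4-3G-2U\ge S_*/8$. In that case $(Q-q_*)^2\le8U+12G+o(1)$ with probability $1-o(1)$. Since $v\le4$ always,
\begin{equation}
\E v\le8U+12G+4\cdot\one\{R<16U+24G\}+o(1).\label{eq:v}
\end{equation}
Summing over $\sigma'$ shows that we may take
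\[
U=0,\qquad U=2F-F_q+o(1),\qquad U=F+\cH(d)-D_d+o(1)
\]
for the first marginals of the three systems, respectively.

\paragraph{The coupled systems}

For the second and the third system we define, respectively,
\begin{align*}
V&=2R-F_q,&\ell&=\tfrac12(q-q_*)^2,\\
V&=R+\cH(d)-D_d,&\ell&=2\cH(d).
\end{align*}
At any time at which $V\le\ell$, we can take $U=\ell+2G+o(1)$. Since $56G+o(1)\le S_*$, eq.~\eqref{eq:v} becomes
\[
\E v\le8\ell+28G+4\cdot\one\{R-S_*<16\ell\}+o(1).
\]
The indicator vanishes outside a time interval of length $16\ell/(\alpha H)$. Hence, for large $K$,
\begin{equation}
\int_0^\tau\alpha\eps\,\E v\ \one\{V\le\ell\}\,d\tau'\le\frac\ell4+\mathcal I(\tau)+o(1),\qquad\mathcal I(\tau)=\int_0^\tau G\,d\tau'.\label{eq:int}
\end{equation}
To bound $V(\tau)$ from below, we integrate its derivative from the last time at which $V\ge\ell$, or from time zero if there is no such time.

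For the second system, $V(0)\ge\ell-o(1)$ by eq.~\eqref{eq:init}. Eqs.~\eqref{eq:dFq} and \eqref{eq:int} give
\begin{equation}
V(\tau)\ge\tfrac34\ell-2\alpha\eps\ell-\mathcal I(\tau)-o(1)\ge\tfrac14(q-q_*)^2-\mathcal I(\tau)-o(1).\label{eq:close1}
\end{equation}

For the third system, $V(0)\ge-o(1)$. Eqs.~\eqref{eq:dD} and \eqref{eq:int} give
\[
V(\tau)\ge\min\big\{2\cH(d),\ \alpha\tau c_1\sqrt d\big\}-\tfrac12\cH(d)-\mathcal I(\tau)-o(1).
\]
If $\alpha\tau\ge\alpha_1$, eq.~\eqref{eq:d0} implies $D_d\le R+\mathcal I+o(1)$. If $\alpha\tau<\alpha_1$, then $D_d\le R+\frac32\cH(d)+\mathcal I+o(1)$, with $\cH(d)\le R/4$. In both cases
\begin{equation}
D_d\le\tfrac32R+\mathcal I(\tau)+o(1).\label{eq:close2}
\end{equation}

\paragraph{The single system}

Here eq.~\eqref{eq:v} gives $\E v\le12G+o(1)$. Lemma~\ref{lem:lower} applies on the good event. The complement of the good event contributes $o(1)$, because $\Psi_1\ge-\beta$. Together with eq.~\eqref{eq:dF}, this yields
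\[
|\dot F-\dot R|\le L\ln(1/\eta)\,G+L\eta^\gamma+o(1).
\]
Combining this with eqs.~\eqref{eq:close1} and \eqref{eq:close2}, we find, for each fixed $\eta\in(0,1/2)$,
\begin{equation}
G(\tau)\le L\ln(1/\eta)\int_0^\tau G\,d\tau'+L\eta^\gamma+o(1),\qquad\tau\le\tau_N.
\end{equation}
Suppose that $G\to0$ uniformly up to time $\min\{\tau_0,\tau_N\}$, which is true for $\tau_0=0$. By Gr\"onwall's lemma, $G\le L\eta^{\gamma/2}+o(1)$ up to time $\min\{\tau_0+\gamma/(2L),\tau_N\}$. As $\eta$ is arbitrary, $G\to0$ on this longer interval too.

After finitely many steps we obtain $\sup_{\tau\le\tau_N}G\to0$. By continuity, $\tau_N=1$ for large $N$, and the proposition follows. \qed

\subsection{Proof of Theorem~\ref{thm:main}(ii) and (iii)\label{sec:end}}

We first take a Poisson number of patterns with mean $\alpha N$, where $0<\alpha\le2\alpha_0$.

\paragraph{Lower bound}

Let $\alpha<\alpha_c$, and choose slices for which $\kappa_{u_N}$ tends to a maximizer in eq.~\eqref{eq:S}. At $\tau=1$ there is no field, and $N^{-1}\ln\mathcal Z\to S(\alpha)$ in probability. By the Mecke formula for Poisson processes, the mean number of errors of a Gibbs sample is
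\[
\alpha N\,\E\frac{e^{-\beta}(1-Y)}{Y+e^{-\beta}(1-Y)}\le\alpha N\Big[e^{-\beta/2}+\Prob\big(Y<e^{-\beta/2}\big)\Big],
\]
where $Y$ refers to a new pattern and to the Gibbs measure. This tends to zero by Proposition~\ref{prop:interp} and Lemma~\ref{lem:tail}. Exact solutions thus carry a fraction $1-o(1)$ of $\mathcal Z$, and $\mathcal V\ge\mathcal Z/2$ with probability tending to one.

\paragraph{Upper bound}

The quantity $F(1)$ is defined for every slice, and $\mathcal V$ is at most the sum of $\mathcal Z$ over the $N+1$ slices. We claim that
\begin{equation}
\limsup_{N\to\infty}\,\max_uF(1)\le\max\{S(\alpha),0\}.\label{eq:upper}
\end{equation}
It is enough to consider subsequences of slices along which $\kappa_u\to\kappa\in[-\infty,\infty]$. There are three cases.

If $\kappa\in I_K$ and $S(\alpha,\kappa)>0$, we apply Proposition~\ref{prop:interp}.

If $\kappa\in I_K$ and $S(\alpha,\kappa)\le0$, we use that $F(1)$ decreases with $\alpha$. Applying the proposition at loads just below the zero of $S(\cdot,\kappa)$ gives $\limsup F(1)\le0$.

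If $\kappa\notin I_K$, the probability that a configuration of the slice is silent tends to $p_\kappa$. This follows from the central limit theorem, or from Chebyshev's inequality when $\kappa=\pm\infty$. Jensen's inequality at fixed desired outputs gives
\[
\limsup F(1)\le\ln2+\alpha\big[(1-f')\ln p_\kappa+f'\ln(1-p_\kappa)\big]\le\ln2-\alpha H-\alpha c .
\]
This is less than $S(\alpha)$. Indeed, eq.~\eqref{eq:dS} and Lemma~\ref{lem:basic}, applied at $p_\kappa=1-f'$, show that $S(\alpha)\ge\ln2-\alpha H-\alpha\eps$.

This proves eq.~\eqref{eq:upper}. The concentration of $\ln\mathcal Z$ holds on every slice. A union bound then gives, for each $\delta>0$, $\mathcal V\le\exp(N[\max\{S(\alpha),0\}+\delta])$ with probability tending to one.

\paragraph{Fixed number of patterns}

The number $\mathcal V$ decreases when patterns are added, and $S$ is continuous. Comparison with Poisson models at slightly smaller and larger loads transfers both bounds to $\lfloor\alpha N\rfloor$ patterns. This proves (ii).

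It also shows that, with probability tending to one, at most $e^{\delta N}$ solutions remain at load $\alpha_c$. Each of them survives a further pattern with probability at most $\max\{f',1-f'\}$, since the desired output is independent of the input. At a load $\alpha>\alpha_c$, the conditional mean number of survivors is therefore at most
\[
e^{\delta N}\max\{f',1-f'\}^{(\alpha-\alpha_c)N-1}.
\]
This tends to zero if $\delta$ is small, which proves (iii). \qed

\section{Appendix: expansion at large $K$\label{sec:asym}}

Here we prove Theorem~\ref{thm:asym}. All limits refer to $K\to\infty$ and are uniform in $\kappa\in I_K$. We write $p=p_\kappa$, $\lambda_p=-\ln p$ and $\bar\Phi=1-\Phi$. The normal tail estimate gives
\begin{equation}
K\bar\Phi(\kappa)\sim\lambda_p,\qquad\Phi'(\kappa)\sim\kappa\lambda_p/K,\qquad\kappa^2\sim2\ln K.\label{eq:tails}
\end{equation}
Let $a=-2\psi'(0)$. Since $|\psi''|\le\eps$, eqs.~\eqref{eq:saddle} give $q_*\sim\hat q\sim\alpha a$. Using $\E\ln\cosh(\sqrt{\hat q}z)=\hat q/2-\hat q^2/4+O(\hat q^3)$, we find
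\begin{equation}
S(\alpha,\kappa)=\ln2+\alpha\psi(0)-(1+o(1))\,\alpha^2a^2/4.\label{eq:expand}
\end{equation}
We also put
\[
\psi_0(p)=(1-f')\ln p+f'\ln(1-p),\qquad\chi(p)=(1-f')+\frac{f'p^2}{(1-p)^2}.
\]
The function $\psi_0$ has its unique maximum $-H$ at $p=1-f'$, where $\chi=(1-f')/f'$.

\subsection{The $\pm1$ case}

Here $\psi(0)=\psi_0(p)$. By eqs.~\eqref{eq:psider} and \eqref{eq:tails},
\begin{equation}
a=K\left(\frac{\Phi'(\kappa)}{\Phi(\kappa)}\right)^2\chi(p)\sim2\lambda_p^2\,\chi(p)\,\frac{\ln K}K.\label{eq:apm}
\end{equation}

\subsection{The $0/1$ case}

At $q=0$ we have $\Pi=\prod_t(1-e_t)$, where the variables $e_t=\bar\Phi(\sqrt2\kappa-z_t)$ are independent. The moment $\E e_t^j$ is the probability that $j$ standard normal variables with mutual correlation $1/2$ all exceed $\kappa$. For $j=3$, a tail bound on their sum gives
\[
K\E e_t^3\le Ke^{-3\kappa^2/4}=K^{-1/2+o(1)}.
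\]
For $j=2$, Laplace's method at the corner of the quadrant gives
\begin{equation}
\vartheta:=K\E e_t^2\sim K\,\frac{3\sqrt3}{2}\,\frac{e^{-2\kappa^2/3}}{2\pi\kappa^2}\sim\frac{3\sqrt3}2\,\lambda_p^{4/3}(4\pi K\ln K)^{-1/3}.\label{eq:vartheta}
\end{equation}
Expanding $\E\Pi^n=(\E(1-e_t)^n)^K$ for $0\le n\le4$, we get
\[
\E(\Pi/p)^n=1+\binom n2\vartheta+O\big(K^{-1/2+o(1)}\big).
\]
Consequently $\E\Pi=p$, $\mathrm{Var}\,\Pi\sim p^2\vartheta$ and $\E(\Pi-p)^4\le K^{-1/2+o(1)}$. The Cauchy--Schwarz inequality then gives $\E|\Pi-p|^3\le K^{-5/12+o(1)}$.

We expand $\psi(0)=\E\psi_0(\Pi)$ to second order on the event $|\Pi-p|\le\frac12\min\{p,1-p\}$. Its complement has probability at most $K^{-1/2+o(1)}$. By Lemma~\ref{lem:basic}, $\ln\Pi$ and $\ln(1-\Pi)$ have bounded moments of every order, so the complement contributes at most $K^{-9/20+o(1)}$ by H\"older's inequality. Both errors are $o(\vartheta)$, and
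\begin{equation}
\psi(0)=\psi_0(p)-(1+o(1))\,\chi(p)\,\vartheta/2.\label{eq:psi01}
\end{equation}

It remains to check that $a^2$ is negligible. At $w=0$ we have $a\le C\,\E T$. Choose $c_0=c_0(f')$ so that $2c_0\le\min\{p,1-p\}$ on $I_K$. Chebyshev's inequality gives $\Prob(\Lambda<c_0)\le C\,\cC(1/2)$. Splitting the expectation accordingly, and using eq.~\eqref{eq:T} and $\E T^{50}\le C$, we obtain
\[
\E T\le c_0^{-2}\,\cC\big(\tfrac{1+\rho}2\big)+C\,\cC(\tfrac12)^{49/50}\le K^{-1/4}
\]
for large $K$, by eq.~\eqref{eq:C}. Hence $a^2=O(K^{-1/2})=o(\vartheta)$.

\subsection{Optimization over the effective threshold}

In both cases, eqs.~\eqref{eq:expand}--\eqref{eq:psi01} express $S(\alpha,\kappa)$ as $\ln2+\alpha\psi_0(p)$ minus a positive correction. To leading order, the correction is a vanishing function of $K$ times a continuous positive function of $(\alpha,p)$. Any maximizer in eq.~\eqref{eq:S} therefore has $p\to1-f'$, and there the correction is asymptotic to $\delta_K(\alpha)$.

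Since $\psi_0\le-H$, this gives $S(\alpha)\le\ln2-\alpha H-(1+o(1))\delta_K(\alpha)$. The choice $p=1-f'$ gives the matching lower bound. Finally $\alpha_c\to\alpha_0$, and the equation $S(\alpha_c)=0$ yields $\alpha_0-\alpha_c\sim\delta_K(\alpha_0)/H$. \qed

\end{document}
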